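\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ini}{in}
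\DeclareMathOperator{\td}{trdeg}

\title{Irreducibility of Y-systems\\ and of their discrete Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone and Inoue showed that the Y-system of a period 1 quiver can have more solutions than the coefficient-free T-system supplies, and that equations of q-Painlev\'e type account for the difference. We decide, for every period 1 quiver, whether the Y-system can be solved in terms of simpler equations. Apart from one periodic system and two linearizable families, it cannot: the Galois groupoid is maximal, and the general solution is irreducible, of order equal to the rank of the exchange matrix $B$. When $B$ is degenerate, no collection of solutions of the T-system then suffices to solve the Y-system. For a class of q-Painlev\'e equations of arbitrarily high order, including both families of Hone and Inoue, we prove irreducibility for all values of the parameters, assuming only that $q$ is not a root of unity.
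\end{abstract}

\section{Introduction}

Mutation in a cluster algebra acts on two sets of variables, the cluster variables and the coefficients \cite{fziv}. If a quiver with $N$ nodes returns to itself after one mutation and a cyclic relabelling, then each set evolves by a scalar recurrence. Fordy and Marsh \cite{fm} showed that these period 1 quivers are indexed by the integer tuples ${\bf a}=(a_1,\dots,a_{N-1})$ with $a_j=a_{N-j}$. Writing $[a]_+=\max(a,0)$, the two recurrences are the coefficient-free T-system
\begin{equation}\label{T}
x_{n+N}\,x_n=\prod_{j}x_{n+j}^{[a_j]_+}+\prod_{j}x_{n+j}^{[-a_j]_+}
\end{equation}
and the Y-system \cite{nak}
\begin{equation}\label{Y}
y_{n+N}\,y_n=\frac{\prod_j(1+y_{n+j})^{[-a_j]_+}}{\prod_j(1+y_{n+j}^{-1})^{[a_j]_+}}.
\end{equation}
We assume that the indices $j$ with $a_j\ne0$ have highest common factor 1, since otherwise the recurrences split into independent copies. The degrees of the two monomials in (\ref{T}) are denoted by $d_\pm=\sum_j[\pm a_j]_+$.

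A solution of (\ref{T}) gives a solution of (\ref{Y}) by a monomial substitution. Hone and Inoue \cite{hi} observed that this substitution can miss the general solution. They removed the discrepancy by inserting a non-autonomous coefficient $\mathcal Z_n$ into (\ref{T}), and for recurrences of Somos type ($d_+=d_-=2$) they obtained q-Painlev\'e equations, along with two families of higher-order analogues. Related constructions were given by Okubo \cite{okubo}, and later in \cite{bgm,mot}; see \cite{hlk} for a review.

The results of \cite{hi} concern one particular substitution. They leave open whether the Y-system can be solved in some other way, using the T-system, linear equations or equations of lower order. This is the problem of \emph{irreducibility}, which asks whether an equation defines new functions. In order two, Nishioka proved the irreducibility of several q-Painlev\'e equations, including those of types $A_7^{(1)}$ and $A_6^{(1)}$ \cite{n1,n2,n3}. Another approach uses Malgrange's Galois groupoid \cite{mal}, with which Casale proved the irreducibility of the first Painlev\'e differential equation \cite{cas}. Casale and Roques applied this groupoid to the integrability of symplectic maps \cite{cr}, and Casale and Davy computed it for second-order discrete Painlev\'e equations with very general parameters, by means of continuum limits \cite{cd}. We know of no published result of this kind for the higher-order systems (\ref{Y}).

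In this paper we solve the problem for all period 1 quivers. The Y-system reduces to an equation of order $r=\operatorname{rank}B$, where $B$ is the exchange matrix. We prove that it is irreducible, with maximal Galois groupoid, if and only if
\begin{equation}\label{cond}
\max(d_+,d_-)\ge3\qquad\text{or}\qquad d_+=d_-=2,
\end{equation}
and that otherwise it is periodic or linearizable (Theorem \ref{A}). This gives a much stronger form of the discrepancy found in \cite{hi} (Corollary \ref{disc}).

That theorem concerns the general solution of the Y-system, so the coefficients of the reduced equation are generic. For a Painlev\'e equation one wants to know what happens at each value of the parameters. Theorem \ref{B} settles this for a class containing both families in \cite{hi}. It needs no genericity or non-resonance condition on the periodic coefficients.

\subsection{Outline of the paper}

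Section 2 illustrates the problem with Somos-5. Section 3 introduces the reduced equation and states the results. The classification is proved in section 4, using the convexity of Newton polytopes, and section 5 treats q-Painlev\'e equations with fixed parameters. Some open problems are listed in section 6. The passage from the Galois groupoid to irreducibility (Proposition \ref{maxirr}) is proved in an appendix.

\section{Motivating example: Somos-5 and q-Painlev\'e II}

For ${\bf a}=(-1,1,1,-1)$ the T-system is the Somos-5 recurrence, and (\ref{Y}) reads
\[
y_{n+5}\,y_n=\frac{(1+y_{n+4})(1+y_{n+1})}{(1+y_{n+3}^{-1})(1+y_{n+2}^{-1})}.
\]
If $z_n$ is defined by
\begin{equation}\label{p2}
y_{n+2}\,y_{n+1}\,y_n=z_n(1+y_{n+1}),
\end{equation}
then the Y-system says that $z_{n+2}=qz_n$ for a constant $q$. So it amounts to a second-order equation with three parameters $z_0,z_1,q$, which is a form of q-Painlev\'e II \cite{hi,okubo}.

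The nature of the solutions depends on the parameters. For constant $z_n$, (\ref{p2}) is a QRT map, solved in elliptic functions. There are also special values for every $q$. If $z_1=z_2$, then
\[
y_0y_1=-z_0\quad\Longrightarrow\quad y_2=z_0/y_0-1,\quad y_2y_3=-z_2,
\]
so there is an invariant hypersurface on which the dynamics is a Riccati equation.

This explains why we need two arguments. The first shows that, for generic coefficients, every invariant hypersurface comes from the coefficients alone, and it does the same for equations involving derivatives with respect to the initial data. That statement fails at resonant values such as $z_1=qz_0$. The second argument therefore allows invariant hypersurfaces, and controls only their leading terms as $z_n\to0$.

\section{Reduced equations and irreducibility}

\subsection{The reduced equation}

For $P(S)=\sum P_jS^j\in\Z[S]$, let $x^P$ denote the sequence $\prod_jx_{n+j}^{P_j}$. As in \cite{miz}, we encode the quiver by two polynomials,
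\[
A_\pm=1+S^N-\sum_j[\pm a_j]_+S^j .
\]
Let $V$ be their monic highest common factor, and write $A_\pm=VP_\pm$ and $r=\deg P_\pm$. The roots of $V$ are closed under inversion, and 1 has even multiplicity, so $V$ and $P_\pm$ are palindromic. The Y-system is $y^{A_+}(1+y)^{A_--A_+}=1$. It is therefore equivalent to
\begin{equation}\label{red}
y^{P_+}(1+y)^{P_--P_+}=z,\qquad z^V=1 .
\end{equation}
The first equation is a birational recurrence of order $r$, which we call the \emph{reduced equation}. It is a version of the U$_z$-system of \cite{hi}. Indeed, if the right-hand side of (\ref{T}) is multiplied by $\mathcal Z_n$, then $\bar y=x^{A_+-A_-}$ satisfies
\begin{equation}\label{bar}
1+\bar y=x^{A_+}/\mathcal Z,\qquad \bar y^{P_+}(1+\bar y)^{P_--P_+}=\mathcal Z^{P_+-P_-}.
\end{equation}
Changing the sign of ${\bf a}$ replaces $y_n$ by $1/y_n$, so we may assume that $d_+\ge d_-$.

\subsection{Cluster coordinates}

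Let $\sigma$ be the automorphism $y_n\mapsto y_{n+1}$ of $\C(y_0,\dots,y_{N-1})$ defined by (\ref{Y}). Introduce the coordinates
\[
Y_k=y_k\prod_{j=1}^k y_{k-j}^{-[a_j]_+}(1+y_{k-j})^{a_j},\qquad 0\le k\le N-1 .
\]
Write $Y^m$ for the monomial with exponent $m\in\Lambda=\Z^N$, and $e_0,\dots,e_{N-1}$ for the standard basis. The matrix $B$ defines a skew-symmetric form $\om$ on $\Lambda$, with $\om(e_0,e_j)=a_j$. Let $\Lambda_0$ be its kernel. The periodicity conditions of \cite{fm} say that $\om$ is preserved by the linear maps
\[
\tau_\pm e_{k-1}=e_k+[\pm a_k]_+e_0\quad(1\le k\le N-1),\qquad \tau_\pm e_{N-1}=-e_0 .
\]
Linear maps act on monomials through their exponents. For $c\in\Lambda$ put
\[
E_c(Y^m)=Y^m(1+Y^c)^{-\om(c,m)},\qquad T_c\,m=m-\om(c,m)c .
\]
Then $E_c=E_{-c}^{-1}T_c$ and $\tau_-=T_{e_0}\tau_+$. Direct substitution gives the usual factorization of a mutation \cite{fg}:
\begin{equation}\label{fact}
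\sigma=E_{e_0}\tau_+,\qquad \sigma^n=E_{c_0}\cdots E_{c_{n-1}}\tau_+^n,\qquad\text{where}\quad c_n=\tau_+^ne_0 .
\end{equation}
These maps preserve the Poisson bracket $\{Y^m,Y^{m'}\}=\om(m,m')Y^{m+m'}$. We write $X_m=\{Y^m,\cdot\,\}$ for the Hamiltonian vector field of $Y^m$.

\begin{lem}\label{lin}
\begin{enumerate}
\item[(a)] The map $P\mapsto P(\tau_\pm)e_0$ identifies $\Z[S]/(A_\pm)$ with $\Lambda$.
\item[(b)] The numbers $\om_j=\om(c_0,c_j)$ satisfy $1+\sum_{j\ge1}\om_jS^j=P_-/P_+$, and the indices with $\om_j\ne0$ have highest common factor 1.
\item[(c)] We have $\Lambda_0=P_+(\tau_+)\Lambda$, $r=\operatorname{rank}B$ and $z_n=Y^{P_+(\tau_+)c_n}$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, $e_k=\tau_\pm^ke_0-\sum_{j\le k}[\pm a_j]_+\tau_\pm^{k-j}e_0$ for $k<N$, and one more step gives $A_\pm(\tau_\pm)e_0=0$. This proves (a). Pairing these identities with $e_0$ gives $A_+\sum_{j\ge1}\om_jS^j=\sum a_jS^j=A_--A_+$. For $d>1$, the least $j$ with $d\nmid j$ and $a_j\neq0$ then has $\om_j=a_j$. This proves (b).

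A vector $P(\tau_+)e_0$ lies in $\Lambda_0$ exactly when $P$, as a shift operator, annihilates $(\om_j)$. By (b) this means that $P_+$ divides $P$, which determines $\Lambda_0$ and the rank. Finally, induction from (\ref{fact}) gives $Y^{c_n}=y_n\prod_{j=1}^n(1+y_{n-j})^{\om_j}$. Together with (b) and the palindromic symmetry, this gives $Y^{P_+(\tau_+)c_0}=z_0$. Now apply $\sigma^n$.
\end{proof}

\subsection{Statement of results}

Let $\cX$ be the torus with coordinates $Y_k$. Its function field is $\cF=\cC(y_0,\dots,y_{r-1})$, where $\cC$ is the field generated by the Casimirs $z_n$. The definitions below also apply to a subvariety $\cX$ on which the ratios $z_{n+1}/z_n$ are fixed, with $\sigma$ replaced by a power that preserves it.

Regard the coordinates on $\cX$ as arbitrary functions of $\dim\cX$ auxiliary variables, with derivations $\partial_i$. For multi-indices $\alpha\neq0$ put $\ell_\alpha(m)=\partial^\alpha\log Y^m$. These quantities are linear in $m$, and are independent indeterminates as $m$ runs over the exponents of a set of coordinates. Put
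\[
\cR=\C[\cX][\ell],\qquad \cK=\cF(\ell).
\]
The ring $\cR$ has unique factorization. Automorphisms and derivations of $\cF$ extend uniquely to $\cK$ so as to commute with the $\partial_i$. The elements of the fixed field $\cK^\sigma$ are the \emph{differential invariants}, and the Galois groupoid consists of the local transformations that preserve them all \cite{mal,cd}.

\begin{defn}
The Galois groupoid is \emph{maximal} if every differential invariant is annihilated by every Hamiltonian vector field $X_m$.
\end{defn}

In particular, every rational first integral is then a function of the Casimirs.

By a difference field we mean an extension of $\C$ with a $\C$-automorphism, again denoted by $\sigma$. An extension $\cM'/\cM$ of difference fields containing $\cC$ is \emph{elementary} in each of the following cases.
\begin{enumerate}
\item[(E1)] $\td(\cM'/\cM)<r$.
\item[(E2)] The field extension is finitely generated, and its space of differentials $\Omega^1_{\cM'/\cM}$ is spanned by elements fixed by $\sigma$.
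\item[(E3)] $\cM'=\cM\cE$, where $\cE$ is a difference field, finitely generated and of transcendence degree at most $r$ over a difference subfield $\cM_0\subset\cM$, and some $z_n$ is transcendental over $\cM_0$.
\end{enumerate}
Case (E1) covers algebraic equations and all difference equations of order less than $r$. Case (E2) covers translations on abelian varieties, and linear systems $\sigma{\bf x}=\mathsf A{\bf x}$ of any size. For the latter, adjoin a matrix $\mathsf W$ of indeterminates with $\sigma\mathsf W=\mathsf A\mathsf W$; then $\mathsf W^{-1}\dd\mathsf W$ and $\mathsf W^{-1}\dd{\bf x}$ are fixed. Case (E3) covers equations of order $r$ whose coefficients do not determine the $z_n$. If $z_n$ is not periodic, this includes all autonomous equations of order $r$, because an element algebraic over the constants is periodic.

\begin{defn}
The system is \emph{irreducible} if the following hold inside every difference field containing $\cF$. For every difference subfield $\cM\supset\cC$, the number $\td(\cM\cF/\cM)$ is $0$ or $r$; and this number is unchanged by every elementary extension of $\cM$.
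\end{defn}

Thus $y_0,\dots,y_{r-1}$ remain algebraically independent over any tower of elementary extensions of $\cC$.

\begin{propn}\label{maxirr}
If the Galois groupoid is maximal, then the system is irreducible.
\end{propn}
\begin{proof} See the appendix. \end{proof}

\begin{thm}\label{A}
For the Y-system of a period 1 quiver, the following are equivalent:
\begin{enumerate}
\item[(a)] condition (\ref{cond}) holds;
\item[(b)] the Galois groupoid is maximal;
\item[(c)] the system is irreducible.
\end{enumerate}
If they fail, then either $N=2$ and $y_n$ has period 5, or $1+y=x^{A_+}$ for a sequence $x$ that satisfies a linear recurrence with periodic coefficients.
\end{thm}

\begin{cor}\label{disc}
Suppose that (\ref{cond}) holds and $\det B=0$. Then $y_0,\dots,y_{r-1}$ remain algebraically independent over any field obtained from $\cC$ by successive elementary extensions and adjunctions of nowhere zero solutions of the T-system (\ref{T}).
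\end{cor}
\begin{proof}
Let $x$ solve (\ref{T}). By (\ref{bar}), $\bar y$ solves the reduced equation with $z=1$. Since $\cC\ne\C$, adjoining $\bar y$ is of type (E3), with $\cM_0=\C$. Over the resulting field, $x^{A_+}=1+\bar y$ shows that $\dd\log x_n$ satisfies a linear recurrence. Adjoining $x$ together with a matrix $\mathsf W$ for that recurrence is of type (E2).
\end{proof}

To state the second theorem, take integers
\begin{equation}\label{pbM}
p\ge1,\qquad b\ge2,\qquad M>(b-1)p,\qquad \gcd\big(M,\,pb(b-1)\big)=1,
\end{equation}
put $N=M+p$, and consider the Somos recurrence
\[
x_{n+N}\,x_n=x_{n+p}\,x_{n+N-p}+x_{n+bp}\,x_{n+N-bp}.
\]
Here $A_+=(1-S^p)(1-S^M)$ and $A_-=(1-S^{bp})(1-S^{M-(b-1)p})$. Hence $V=(1-S)(1-S^p)$, $P_+=1+S+\dots+S^{M-1}$ and $r=M-1$. The reduced equation is
\begin{equation}\label{qp}
y^{P_+}(1+y)^{P_--P_+}=z,\qquad z_n=\beta_n t,\qquad \beta_{n+p}=q\beta_n .
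\end{equation}
We fix the numbers $q,\beta_0,\dots,\beta_{p-1}\in\C^*$. Then $\cC=\C(t)$, and $\sigma^p$ acts on $\cF=\C(t,y_0,\dots,y_{r-1})$ with $t\mapsto qt$.

\begin{thm}\label{B}
If $q$ is not a root of unity, then for all $\beta_0,\dots,\beta_{p-1}\in\C^*$ the equation (\ref{qp}) has maximal Galois groupoid and is irreducible.
\end{thm}

When $q$ is a root of unity, an iterate of (\ref{qp}) is itself autonomous. So (\ref{qp}) can be solved by means of linear equations, equations of lower order and autonomous equations of the same order \emph{if and only if} $q$ is a root of unity. For q-Painlev\'e I, first integrals at all roots of unity are constructed in \cite{jr}.

\begin{exa}
The two families in section 5.2 of \cite{hi} come from $x_{n+N}x_n=\mathcal Z_n(x_{n+1}x_{n+N-1}+x_{n+2}x_{n+N-2})$. For even $N\ge4$ they have $(p,b)=(1,2)$, and for odd $N\ge5$ they have $(p,b)=(2,(N-1)/2)$. Both satisfy (\ref{pbM}), and the reduced equations are respectively
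\[
\prod_{j=0}^{N-2}y_{n+j}\prod_{j=1}^{N-3}(1+y_{n+j})=z_n,\qquad
\prod_{j=0}^{N-3}y_{n+j}=z_n\prod_{j=1}^{(N-3)/2}(1+y_{n+2j-1}).
\]
By (\ref{bar}), $q^{\pm1}=\mathcal Z_{n+N-3}/\mathcal Z_n$ in both cases.
\end{exa}

\section{The general solution of the Y-system}

\subsection{Initial forms and Hamiltonian vector fields}

An element $G\in\cR$ is a sum of \emph{terms} $hY^m$, with $h\in\C[\ell]$ and distinct exponents $m$. For a real linear form $\rho$ on the exponents, let $\nu_\rho(G)$ be the least value of $\rho(m)$, and let $\ini_\rho G$ be the sum of the terms that attain it. The valuation $\nu_\rho$ and the multiplicative map $\ini_\rho$ extend to $\cK$. Since
\[
E_c\,\ell_\alpha(m)=\ell_\alpha(m)-\om(c,m)\,\partial^\alpha\log(1+Y^c)
\]
and $E_c=E_{-c}^{-1}T_c$, expansion in $Y^{\pm c}$ gives
\begin{equation}\label{in}
\ini_\rho(E_cG)=\begin{cases}\ini_\rho G,&\rho(c)>0,\\ E_c\ini_\rho G,&\rho(c)=0,\\ \ini_\rho(T_cG),&\rho(c)<0.\end{cases}
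\end{equation}

\begin{lem}\label{gen}
If $s\in\cK$ satisfies $X_{c_n}s=0$ for all $n$, then $X_ms=0$ for all $m\in\Lambda$.
\end{lem}
\begin{proof}
Let $\Sigma=\{m:X_ms=0\}$. We have $[X_c,X_m]=\om(c,m)X_{c+m}$. So if $c,m\in\Sigma$ and $\om(c,m)\ne0$, then $m+kc\in\Sigma$ for all $k\ge0$. By Lemma \ref{lin}, there is a list $c_{n_0},\dots,c_{n_h}$ in which consecutive vectors have non-zero pairing and $c_{n_1},\dots,c_{n_h}$ span $\Lambda$. Then $c_{n_0}+\sum_{i\geq1}k_ic_{n_i}\in\Sigma$ whenever each $k_i$ is sufficiently large in terms of the preceding ones. Hence $\Sigma$ is Zariski dense. Since $Y^{-m}X_ms$ is a polynomial in $m$, it vanishes identically.
\end{proof}

\subsection{Newton polytopes}

The next proof uses the tropical Y-system, whose two linear pieces $\tau_\pm$ were studied in connection with entropy by Ishibashi and Kano \cite{ik}.

\begin{propn}\label{poly}
Assume (\ref{cond}), and suppose that $G\in\cR$ is non-zero and satisfies
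\begin{equation}\label{semi}
\sigma G=\gamma\,Y^m(1+Y_0)^\kappa\,G,\qquad \gamma\in\C^*,\ m\in\Lambda,\ \kappa\in\Z.
\end{equation}
Then the exponents of $G$ lie in a single coset of $\Lambda_0$, which depends only on $m$.
\end{propn}
\begin{proof}
Put $\theta=\om(e_0,\tau_+\,\cdot\,)$ and
\[
\hat\sigma\rho=\rho\tau_+-\min(0,\rho(e_0))\,\theta .
\]
Thus $\hat\sigma\rho=\rho\tau_\pm$ when $\pm\rho(e_0)\ge0$, and $\hat\sigma$ is a homeomorphism. By (\ref{in}) and (\ref{semi}), the concave function $\psi(\rho)=\nu_\rho(G)$ satisfies
\begin{equation}\label{trop}
\psi(\hat\sigma\rho)=\psi(\rho)+\rho(m)+\kappa\min(0,\rho(e_0)).
\end{equation}
It is the minimum of $\rho$ on the Newton polytope $\Delta$ of $G$. Let $\Delta_\rho$ be the face where this minimum is attained. The \emph{centre} of a face is the mean of its vertices. We use three observations.
\begin{enumerate}
\item[(i)] If $m=(1-\tau_+)m'$, then translating $\Delta$ by $m'$ turns (\ref{trop}) into the same relation with $m=0$ and a new $\kappa$. It then suffices to show that $\Delta\subset\Lambda_0\otimes\R$.
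\item[(ii)] If $m=0$, $\rho(e_0)>0$ and $\rho\tau_+$ is a positive multiple of $\rho$, then $\tau_+\Delta_\rho=\Delta_\rho$. Indeed, $\Delta$ and $\tau_+\Delta$ have the same minimum function near $\rho$.
\item[(iii)] A $\tau_+$-invariant set on which $\theta$ vanishes is orthogonal to every $c_n$, so it lies in $\Lambda_0\otimes\R$.
\end{enumerate}

\emph{The case $d_+\ge3$.} Here $A_+(1)<0$. So $1-\tau_+$ is invertible over $\Q$, and we may take $m=0$. Moreover $A_+$ has real roots $\la>1$ and $\la^{-1}$. Define forms by $w(c_n)=\la^n$ and $\tilde w(c_n)=\la^{-n}$. By (ii), the centres of $\Delta_w$ and $\Delta_{\tilde w}$ are fixed by $\tau_+$, so both are $0$. Two faces with a common relative interior point coincide. Hence $\Delta_w=\Delta_{\tilde w}$, both forms vanish on this face, and
\[
\psi(w-\epsilon\tilde w)=\psi(\tilde w-\epsilon w)=0\qquad\text{for small }\epsilon.
\]
Put $\rho'=w-\tilde w$ and $\rho''=\la^{-1}\tilde w-\la w$. The forms
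\[
\rho'\tau_+^j=\la^jw-\la^{-j}\tilde w\quad(j\ge0),\qquad
\rho''\tau_+^{-j}=\la^{j-1}\tilde w-\la^{1-j}w\quad(j\ge1)
\]
are non-negative on $e_0$. Applying (\ref{trop}) repeatedly and taking $j$ large gives $\psi(\rho')=\psi(\rho'')=0$. But $\rho'+\la\rho''=(1-\la^2)w$, so concavity gives $\psi(-w)\ge0$. Therefore $w$ vanishes on all of $\Delta$, and $\Delta=\Delta_w$ is $\tau_+$-invariant.

Now $\psi$ is unchanged by adding multiples of $w$, and by composing with $\tau_+$. Given any form $\xi$, choose $\rho\in\xi\tau_+^{-1}+\R w$ with $\rho(e_0)=-1$. Then (\ref{trop}) reads $\psi(\xi+\theta)=\psi(\xi)-\kappa$. Taking $\xi=0$ and $\xi=-\theta$ shows that $\theta$ is constant on $\Delta$. Since $0\in\Delta$, observation (iii) applies.

\emph{The case $d_+=d_-=2$.} Now 1 is a double root of $A_\pm$. By Lemma \ref{lin}(a), there is a unique form $w_\pm$ with $w_\pm\tau_\pm=w_\pm$ and $w_\pm(e_0)=1$, and its kernel is $(1-\tau_\pm)\Lambda$. The fixed vectors of $\tau_\pm$ form a line in this kernel. For both signs the line is spanned by ${\bf1}=\sum e_k$.

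The map $\hat\sigma$ fixes $w_+$ and $-w_-$. Putting $\rho=w_+$ in (\ref{trop}) gives $w_+(m)=0$. So we may take $m=0$, after multiplying $G$ by a monomial. Putting $\rho=-w_-$ then gives $\kappa=0$.

As in (ii), the faces $\Delta_{w_+}$ and $\Delta_{-w_-}$ are invariant under $\tau_+$ and $\tau_-$ respectively. Their centres are multiples of ${\bf1}$, where both forms vanish. Thus both minima are zero, and each face contains the centre of the other. So they are the same face $\Delta^0$. The form $\theta=w_-\tau_+-w_-$ vanishes on it, and hence $\Delta^0\subset\Lambda_0\otimes\R$.

The form $\rho=w_+-w_-$ has $\rho(e_0)=0$ and $\Delta_\rho=\Delta^0$. The minimum functions of $\Delta$ and $\Delta^0$ agree near $\rho$, and both are $\hat\sigma$-invariant. So they also agree near $\rho\tau_+$, and $\Delta_{\rho\tau_+}=\Delta^0$. Let $G^0$ be the part of $G$ supported on $\Delta^0$. Applying $\ini_\rho$ to $\sigma G=\gamma G$, using the middle case of (\ref{in}), gives $\sigma G^0=\gamma G^0$. Thus $G-G^0$ satisfies the same equation, and we finish by induction on the number of terms.
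\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (a)$\Rightarrow$(b)]
Let $s=G/H\in\cK^\sigma$ be non-zero, with $G,H$ coprime in $\cR$. The map $\tau_+$ is an automorphism of $\cR$, and $E_{e_0}$ is an automorphism of $\cR[(1+Y_0)^{-1}]$. So $\sigma G$ and $\sigma H$ are coprime in the latter ring, and $G,H$ satisfy (\ref{semi}) with the same multiplier. By Proposition \ref{poly}, $s\in\cC(\ell)$.

This field is preserved by $\tau_+$, and $Y_0$ is transcendental over it. Expanding in $Y_0$,
\[
s=E_{e_0}\tau_+s=\tau_+s-X_{e_0}\tau_+s+O(Y_0^2).
\]
Hence $\tau_+s=s$ and $X_{e_0}s=0$. It follows that $X_{c_n}s=0$ for all $n$, and Lemma \ref{gen} applies.
\end{proof}

\subsection{The linearizable cases}

Proposition \ref{maxirr} gives (b)$\Rightarrow$(c), so it remains to consider the quivers for which (\ref{cond}) fails. If $d_+=1$, then $N=2$ and (\ref{Y}) is the Y-system of type $A_2$, which has period 5. Otherwise $d_+=2$, and
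\[
A_+=(1-S^p)(1-S^{p'}),\qquad A_-=1-\varepsilon S^{N/2}+S^N,
\]
with $p+p'=N$ and $\varepsilon=d_-\in\{0,1\}$. We adapt the determinant method used for the coefficient-free T-systems by Fordy and Hone \cite{fh}.

Define $x$ by $x^{A_+}=1+y$, with indeterminate initial values, and put $\eta=x^{A_-}y/(1+y)$. The Y-system gives $\eta^{A_+}=1$. Let $D_n^{(k)}=\det(x_{n+ip+jp'})_{0\le i,j<k}$. Then $D^{(2)}_n=\eta_nx_{n+N/2}^{\varepsilon}$. The Desnanot--Jacobi identity
\[
D^{(k+1)}_nD^{(k-1)}_{n+N}=D^{(k)}_nD^{(k)}_{n+N}-D^{(k)}_{n+p}D^{(k)}_{n+p'}
\]
gives $D^{(3)}_n=0$ if $\varepsilon=0$. If $\varepsilon=1$, it gives $D^{(3)}_n=\eta_n\eta_{n+N/2}\eta_{n+N}$ and $D^{(4)}_n=0$.

The kernel of the matrix of size $3+\varepsilon$ is therefore a line, determined by any $2+\varepsilon$ consecutive rows. It is unchanged under $n\mapsto n+p$, so $x$ satisfies a linear recurrence with coefficients of period $p$. Periodic quantities are algebraic over constants, so adjoining them is of type (E2), as is solving the linear recurrence. Thus (c) fails, and Theorem \ref{A} is proved.

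\section{Equations of q-Painlev\'e type with fixed parameters}

In this section we prove Theorem \ref{B}. Throughout, (\ref{pbM}) holds and $q$ is not a root of unity. Note that $M>p$ and $M>b$.

\subsection{A closed polygon of valuations}

By Lemma \ref{lin}(c), the variety $\cX$ is given by $Y^{c_{n+M}-c_n}=\beta_{n+1}/\beta_n$. So exponents of terms now lie in the lattice $\bar\Lambda=\Lambda/\langle c_{n+M}-c_n\rangle$. Put
\[
u_i=c_{ip},\qquad \delta_i=u_{i+1}-u_i,\qquad \theta_i=\om(u_i,\cdot\,).
\]
The images of the $u_i$, for $i$ mod $M$, form a basis of $\bar\Lambda$. Let $w$ be the total degree, given by $w(u_i)=1$, and let $L=pM$. Since $p$ and $M$ are coprime, $Y^{c_{n+L}}=qY^{c_n}$ on $\cX$. So $D=\tau_+^L$ multiplies each term $hY^m$ by $q^{w(m)}$. The relation $A_+(\tau_+)=0$ says that $c_{n+p}-c_n\in\Lambda$ has period $M$ in $n$. In particular,
\begin{equation}\label{hol}
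\delta_{i+M}=\delta_i,\qquad Y^{\delta_0+\dots+\delta_{M-1}}=q .
\end{equation}

Lemma \ref{lin}(b) gives $\sum_{j=0}^{M-1}\om_jS^j=\sum_{i=1}^{b-1}(S^{ip}-S^{M-ip})$. Consequently
\begin{equation}\label{Om}
\Theta(S):=\sum_{j\ge0}\om(u_0,u_j)S^j=\frac{(S+\dots+S^{b-1})(1-S^{M-b})}{1-S^M},
\end{equation}
and $\theta_i(\delta_i)=\theta_{i+1}(\delta_i)=1$.

\begin{lem}\label{loop}
\begin{enumerate}
\item[(a)] There are forms $\rho_i$ on $\bar\Lambda$, for $i$ mod $M$, such that $\rho_i$ vanishes on $u_i,u_{i+1}$ and is positive on the other $u_j$. They satisfy $\rho_{i-1}-\rho_i=\theta_i$, and $\sum\rho_i$ is a positive multiple of $w$.
\item[(b)] All eigenvalues of $T=T_{\delta_{M-1}}\cdots T_{\delta_0}$ on $\bar\Lambda$ are roots of unity.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take
\[
\rho_i(u_{i+j})=\sum_{k=0}^{j-1}\om(u_0,u_k)=\min(j-1,\,b-1,\,M-b,\,M-j),\qquad1\le j\le M.
\]
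For (b), let $\pi u_i=u_{i+1}$, so that $T=(\pi^{-1}T_{\delta_0})^M$ on $\bar\Lambda$. The determinant formula for a rank one perturbation and (\ref{Om}) give
\begin{align*}
\det(S-\pi^{-1}T_{\delta_0})&=(S^M-1)\Big(1-\sum_{j\ge0}\om(\delta_0,\delta_j)S^j\Big)=(S^M-1)\frac{(1-S)^2\,\Theta(S)}{S}\\
&=(S-1)(S^{b-1}-1)(S^{M-b}-1).\qedhere
\end{align*}
\end{proof}

\subsection{The leading part of a differential invariant}

Let $s$ be a non-constant differential invariant. Define $s_0=s$ and $s_{n+1}=E_{c_n}^{-1}s_n$. By (\ref{fact}), $s_{n+L}=Ds_n$. We can write $s_n=G_n/H_n$ in lowest terms so that
\[
(G_{n+1},H_{n+1})=(1+Y^{c_n})^{\kappa_n}E_{c_n}^{-1}(G_n,H_n)
\]
for some integers $\kappa_n$. Then $G_*=\ini_wG_n$ and $H_*=\ini_wH_n$ do not depend on $n$. The pairs $(G_{n+L},H_{n+L})$ and $(DG_n,DH_n)$ differ by a unit of $\cR$, and taking $\ini_w$ shows that this unit is a constant. Therefore
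\begin{equation}\label{per}
E_{c_n}\cdots E_{c_{n+L-1}}D\,G_n=\gamma\,\mu_nG_n,\qquad\gamma=q^{\nu_w(G_*)},
\end{equation}
where $\mu_n$ is a quotient of polynomials in the $Y^{u_j}$ with constant term 1. The same equations hold, with the same $\gamma$ and $\mu_n$, for $H_n$ and for linear combinations of $G_n$ and $H_n$.

Suppose that $\rho(u_j)\ge0$ for all $j$. By (\ref{in}), $\ini_\rho G_n$ satisfies the \emph{truncation} of (\ref{per}), in which we omit $E_c$ and set $Y^c=0$ in $\mu_n$ whenever $\rho(c)>0$. Taking $\ini_w$ of that equation gives $q^{\nu_w(\ini_\rho G_n)}=\gamma$. Since $q$ is not a root of unity, $\ini_\rho G_n$ has the same lowest degree as $G_n$. Hence
\begin{equation}\label{swap}
\ini_w\ini_\rho G_n=\ini_\rho G_* .
\end{equation}

Fix $i$, and put $n=ip$, $U=Y^{u_i}$ and $W=Y^{\delta_i}$. If $\rho$ vanishes on $u_i$ alone, then the truncated operator is $\Phi=E_{c_n}E_{c_{n+M}}\cdots E_{c_{n+(p-1)M}}D$. Explicitly,
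\begin{equation}\label{Phi}
\Phi(Y^m)=q^{w(m)}\phi(U)^{-\theta_i(m)}Y^m,\qquad\phi(U)=\prod_{k=0}^{p-1}(1+\alpha_kU),
\end{equation}
where $\alpha_k=Y^{c_{n+kM}-c_n}\in\C^*$.

\begin{lem}\label{edge}
The form $\ini_\rho G_*$ has a single value $g_i$ for $\rho$ in the open segment between $\rho_{i-1}$ and $\rho_i$, and $g_i$ is homogeneous with respect to $\theta_i$. Moreover, for some integer $k$,
\[
\ini_{\rho_i}G_*=(1+W)^kE_{\delta_i}g_i,\qquad g_{i+1}=W^k\,T_{\delta_i}g_i .
\]
\end{lem}
\begin{proof}
We first show that if $g\in\cR$ and $\Phi g=\mu g$ with $\mu\in\C(U)$, then $g$ is $\theta_i$-homogeneous. Each component $g_e$ of $\theta_i$-degree $e$ satisfies the same equation. If $g_e\neq0$, the last case of (\ref{in}) gives $\nu_{-w}(\Phi g_e)=\nu_{-w}(g_e)+pe$. So $e=\nu_{-w}(\mu)/p$ is uniquely determined.

On the open segment this applies to $\ini_\rho G_n$. By (\ref{swap}), $\ini_\rho G_*$ is then $\theta_i$-homogeneous. The segment has direction $\theta_i$, so $\ini_\rho G_*$ is constant along it.

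At $\rho_i$, the surviving factors in (\ref{per}) come in consecutive pairs $E_cE_{c+\delta_i}$, with $c=c_{n+kM}$. Since $\om(c,\delta_i)=1$, we have the pentagon relation
\[
E_cE_{c+\delta_i}E_{\delta_i}=E_{\delta_i}E_c ;
\]
both sides multiply $Y^m$ by $(1+W)^{-\om(\delta_i,m)}(1+Y^c+Y^cW)^{-\om(c,m)}$. Also $D$ commutes with $E_{\delta_i}$. So the truncated operator is $E_{\delta_i}\Phi E_{\delta_i}^{-1}$, and $\tilde G=E_{\delta_i}^{-1}\ini_{\rho_i}G_n$ satisfies $\Phi\tilde G=\gamma\tilde\mu\tilde G$. Here $\tilde G\in\cR[(1+W)^{-1}]$, and $\tilde\mu$ is a quotient of polynomials in $U/(1+W)$ and $UW/(1+W)$ with constant term 1.

Let $\cR'$ be obtained from $\cR$ by inverting all non-zero polynomials in $U$. It has unique factorization, and $\Phi$ is an automorphism of it. Call an element \emph{trivial} if its $w$-initial form is a unit of $\cR$ times a power of $1+W$. This property is preserved by $\Phi^{\pm1}$, and within $\cR'$ it passes to factors. Furthermore, $\tilde\mu$ is a quotient of trivial elements of $\cR'$.

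Let $g\in\cR$ be the product of the non-trivial prime factors of $\tilde G$, with multiplicities. Unique factorization shows that $\Phi g/g$ is a unit of $\cR'$. Its $w$-initial form is constant, so it lies in $\C(U)$. By the first paragraph, $g$ is $\theta_i$-homogeneous. Thus $\ini_w\tilde G=(1+W)^kg'$ for some $\theta_i$-homogeneous $g'\in\cR$, and (\ref{swap}) gives
\[
\ini_{\rho_i}G_*=(1+W)^kE_{\delta_i}g' .
\]
Now $g_i$ and $g_{i+1}$ are the initial forms of this expression for $\theta_i$ and $-\theta_{i+1}$ respectively. Since $T_{\delta_i}u_i=u_{i+1}$, the element $T_{\delta_i}g'$ is $\theta_{i+1}$-homogeneous. By (\ref{in}), $g_i=g'$ and $g_{i+1}=W^kT_{\delta_i}g'$.
\end{proof}

\begin{propn}\label{one}
$G_*$ consists of a single term, and $s_*=G_*/H_*$ lies in $\C(\ell)$.
\end{propn}
\begin{proof}
Since $\theta_i(\delta_i)=1$, the exponents of $g_i$ lie in distinct cosets of $\Z\delta_i$. Let $hY^m$ be a term of $g_i$. Its contribution to $\ini_{\rho_i}G_*$ is $Y^m(1+W)^lE_{\delta_i}h$, where $l=k-\om(\delta_i,m)$, and this must be a Laurent polynomial. Its lowest term in $W$ is $hY^m$, and its highest is $(T_{\delta_i}h)Y^{m+l\delta_i}$. So $l\ge0$, and if $l=0$ then the contribution is just $hY^m$. Passing from the lowest term to the highest is a bijection from the terms of $g_i$ to those of $g_{i+1}$.

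Since $g_M=g_0$, each term returns to itself after some number $e\ge1$ of circuits of the polygon. Thus
\[
(T^eh)\,Y^{m+l_0\delta_0+\dots+l_{M-1}\delta_{M-1}}=hY^m ,
\]
where $l_i\ge0$ is the sum of the values of $l$ met at $\rho_i$. The sum $\sum l_i\delta_i$ vanishes in $\bar\Lambda$, so all the $l_i$ are equal. By (\ref{hol}), $q^{l_0}T^eh=h$. By Lemma \ref{loop}(b), the eigenvalues of $T$ on $\C[\ell]$ are roots of unity, so $l_0=0$. Observe that the $\beta_n$ have dropped out of this calculation.

Hence every $l$ is zero, and $\ini_{\rho_i}G_*=g_i=g_0$ for all $i$. The initial form of $G_*$ for $\sum\rho_i$ is then also $g_0$. As $\sum\rho_i$ is a multiple of $w$, this means that $G_*=g_0$. So $G_*$ is homogeneous for $w$ and for all the $\theta_i$. These forms span the dual of $\bar\Lambda\otimes\R$, because the common kernel of the $\theta_i$ is spanned by $\sum u_i$. Therefore $G_*$ is a single term.

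The same argument applies to $H_n$ and to $G_n+cH_n$ for generic $c\in\C$. All of these have the same $\gamma$, hence the same lowest degree. So $G_*$ and $H_*$ have the same exponent.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Fix $i$, and choose $\rho$ with $\rho(u_i)=0$ and the other $\rho(u_j)$ positive and linearly independent over $\Q$. By (\ref{swap}) and Proposition \ref{one}, $\hat s=\ini_\rho s_{ip}$ lies in $\C(\ell)(U)$ and equals $s_*$ at $U=0$. It satisfies $\Phi\hat s=\hat s$.

For $F\in U\C[[U]]$, let $\Psi_F$ be the formal substitution $Y^m\mapsto Y^me^{-\theta_i(m)F(U)}$. It fixes $U$ and sends $\ell_\alpha(m)$ to $\ell_\alpha(m)-\theta_i(m)\partial^\alpha F(U)$. Hence $\Psi_Fs_*$ is a fixed rational function, over $\C(\ell)$, of the derivatives $F_k=(U\partial_U)^kF$ with $k\ge1$.

Take the solution $F$ of $F(U)-F(qU)=\log\phi(U)$. By (\ref{Phi}), $\Phi=\Psi_FD\Psi_F^{-1}$. The series $\Psi_F^{-1}\hat s\in\C(\ell)[[U]]$ is thus fixed by $D$, so it equals $s_*$. Consequently
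\begin{equation}\label{rat}
\Psi_Fs_*=\hat s\in\C(\ell)(U).
\end{equation}

For this $F$, the $F_k$ are algebraically independent over $\C(U)$, by a standard argument of H\"older type (cf.\ \cite{hs}). If they were dependent, their differentials over $\C(U)$ would be linearly dependent. These differentials are fixed by $D$, so they would be dependent over $\C$. Then some non-trivial combination $\sum_{j\le k}\gamma_jF_j$, with $\gamma_k=1$, would be algebraic over $\C(U)$. Its normalized trace $f\in\C(U)$ would satisfy
\[
f(U)-f(qU)=\sum_{j=1}^k\gamma_j(U\partial_U)^j\log\phi(U).
\]
Expand in partial fractions, and add the coefficients of $(1+\alpha U)^{-k}$ over all $\alpha\ne0$. The left side gives $0$, and the right side gives $-p\,(k-1)!$, a contradiction.

The $F_k$ remain independent over $\C(\ell)(U)$. By (\ref{rat}), the rational function representing $\Psi_Fs_*$ does not involve them. So $\Psi_Fs_*=s_*$ for \emph{every} $F\in U\C[[U]]$. Taking $F=\log(1+\alpha U)$ and varying $i$, we obtain $E_{c_n}s_*=s_*$ and $X_{c_n}s_*=0$ for all $n$.

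Since also $Ds_*=s_*$, the difference $s-s_*$ is fixed by $\sigma^L$. If it were non-zero, its valuation $\nu=\nu_w(s-s_*)$ would be positive and would satisfy $q^\nu=1$. Hence $s=s_*$. Lemma \ref{gen} shows that the Galois groupoid is maximal, and Proposition \ref{maxirr} gives irreducibility.\qed

\section{Conclusions}

The degrees of the two exchange monomials decide whether a period 1 Y-system defines new functions. Unless the system is periodic or linearizable, the reduction (\ref{red}) is optimal: its order cannot be lowered, and none of its $N-r$ coefficient parameters can be dispensed with. For the q-Painlev\'e equations (\ref{qp}), irreducibility holds at every value of the periodic coefficients, including resonant values such as the one in section 2.

Our results leave three questions open. First, for Somos recurrences outside the class (\ref{pbM}) we have treated only generic coefficients. We expect Theorem \ref{B} to hold for them too, but our proof uses the fact that the $u_i$ form a basis of $\bar\Lambda$. Second, the theorems concern general solutions, and do not classify the special ones. Third, it would be interesting to find the analogue of (\ref{cond}) for the Y-systems of higher period in \cite{nak}.

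\section*{Appendix: Proof of Proposition \ref{maxirr}}

The guiding idea, that a sufficiently large Galois groupoid obstructs reducibility, comes from the differential case \cite{cas}. Assume that the groupoid is maximal, and let $\cU\supset\cF$ be a difference field.

Let $\cO$ be the completion of $\cU\otimes_\C\cF$ at the kernel $\mathfrak m$ of the multiplication map to $\cU$. Then $\cO=\cU[[\xi]]$, where the $\xi_i$ are the elements $1\otimes g-g\otimes1$ for monomial coordinates $g$ on $\cX$. This is the ring of formal functions at the generic point of $\cX$. The map $\sigma$ acts on both factors. The Poisson bracket acts $\cU$-linearly through the second, and we write $X_h=\{h,\cdot\,\}$.

An ideal of $\cO$, or a module of formal vector fields, is called \emph{admissible} if it is $\sigma$-invariant and has generators whose coefficients lie in a field $\cU_0$ of finite transcendence degree over $\C$.

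\medskip\noindent{\bf Step 1.} \emph{If $\cN$ is admissible, then there is an $l$ such that $X_h$ preserves $\cN$ for all $h\in\cU\otimes\C[\cX]$ lying in $\mathfrak m^l$.} On vector fields, $X_h$ acts by commutator.

Extend scalars to the difference field $\tilde\cU=\cU(\ell)\supset\cK$, where the $\ell_\alpha$ remain independent. Taylor expansion, $1\otimes g\mapsto\sum_\alpha\partial^\alpha g\,\epsilon^\alpha/\alpha!$, identifies $\tilde\cU[[\xi]]$ with $\tilde\cU[[\epsilon]]$. In the coordinates $\epsilon$, the map $\sigma$ acts on coefficients only. Modulo each power of $(\epsilon)$, the image of $\cN$ is a finite-dimensional $\sigma$-invariant space. The entries of its reduced echelon basis are therefore fixed by $\sigma$, and they lie in $\cU_0\cK$.

Fixed elements that are algebraically independent over $\cK^\sigma$ remain so over $\cK$, as one sees by applying $\sigma$ to a shortest relation. Since $\td(\cU_0\cK/\cK)$ is finite, all the entries are algebraic over the field generated by $\cK^\sigma$ and finitely many of them. Choose $l\ge2$ so that these finitely many involve only the $\ell_\alpha$ with $|\alpha|\le l-2$.

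For $h=\sum h_m\otimes Y^m\in\mathfrak m^l$, consider the derivation $\cD=\sum h_mX_m:\cK\to\tilde\cU$. For $g\in\cF$, the Taylor coefficients of $\{h,g\}\in\mathfrak m^{l-1}$ are $\cD(\partial^\alpha g)/\alpha!$. So $\cD$ kills $\cF$ and the $\ell_\alpha$ with $|\alpha|\le l-2$, and it extends to a $\cU$-linear derivation of $\tilde\cU$. By maximality it kills $\cK^\sigma$, and hence all the entries. Since $\cN$ is closed in the $\mathfrak m$-adic topology, $\cD$ preserves $\cN$ when applied to coefficients in $\epsilon$. It also preserves $\cN$ when applied to coefficients in $\xi$, because $\cN$ is defined over $\cU$. The difference of these two operators is $X_h$.

\medskip\noindent{\bf Step 2.} \emph{If $I$ is an admissible ideal and $\cO/I$ is a power series ring in $e>0$ variables, then $e\ge r$.}

Choose $g=\xi_i\notin I$. Applying Step 1 to $g^l$ and $g^lY^m$ gives $g^lX_mI\subset I$. Since $I$ is prime, $X_mI\subset I$. So the tangent space of the germ defined by $I$ contains the values of all the $X_m$, and these span a space of dimension $r$.

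\medskip\noindent{\bf Step 3.} \emph{Orders, and extensions of types (E1) and (E2).}

Let $\cC\subset\cM\subset\cU$. The kernel of $\cM\otimes\cF\to\cU$ generates an admissible ideal. It defines the germ of a variety over $\cM$ at a generic point, which is smooth of dimension $\td(\cM\cF/\cM)\le r$. By Step 2, this number is $0$ or $r$.

It remains to exclude an elementary extension $\cM'$ such that $\td(\cM\cF/\cM)=r$ while $\cL=\cM'\cF$ is algebraic over $\cM'$. Type (E1) is excluded by comparing transcendence degrees.

In type (E2), $\Omega^1_{\cL/\cM}$ has a basis fixed by $\sigma$. The dual basis consists of derivations commuting with $\sigma$, and one of them, say $\cD$, is non-zero on $\cF$. Then $1\otimes g\mapsto\exp(\epsilon\cD)g$ defines an equivariant surjection of $\cO$ onto a power series ring in one variable. All the $\cD^jg$ lie in one finitely generated field, because $\cD$ applied to a finite set of generators of $\cL/\cM$ involves only finitely many elements of $\cM$. So the kernel is admissible. This contradicts Step 2, since $r\ge2$.

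\medskip\noindent{\bf Step 4.} \emph{Extensions of type (E3).}

Here $\td(\cM\cE/\cM)\ge r\ge\td(\cE/\cM_0)$. So $\cM$ and $\cE$ are algebraically independent over $\cM_0$, and $\cL$ is finite over $\cM\cF$. In particular $\Omega^1_{\cL/\cE}=\cL\otimes_\cM\Omega^1_{\cM/\cM_0}$. Composing the differential with the normalized trace gives an equivariant derivation
\[
\nabla:\cM\cF\longrightarrow\cM\cF\otimes_\cM\Omega^1_{\cM/\cM_0}
\]
which extends $\dd$ on $\cM$. Adjoin a basis of $\Omega^1_{\cM/\cM_0}$ to $\cM$ and $\cU$ as new indeterminates, with their natural action of $\sigma$. Let $\cM_1$ be the resulting extension of $\cM$. Then $\nabla$ maps $\cF$ into $\cM_1\cF$.

Let $J\subset\cO$ be generated by the elements $1\otimes z-z\otimes1$ with $z\in\cC$. Since $y_0,\dots,y_{r-1}$ are independent over $\cM_1$, the field $\cM_1\cF$ is the fraction field of $\cM_1\otimes_\cC\cF$, and it embeds equivariantly in $\cO/J$. So $\nabla$ defines a formal vector field $\zeta$ modulo $J$, fixed by $\sigma$. The module of vector fields congruent to a multiple of $\zeta$ modulo $J$ is admissible.

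Choose $z=z_n$ transcendental over $\cM_0$. Then $\zeta(z)\equiv\dd z$ is a non-zero scalar. Take a Laurent polynomial $g\in\mathfrak m^l$ with $X_g\not\equiv0$ modulo $J$, and put $h=(1\otimes z-z\otimes1)g$. Since $z$ is a Casimir,
\[
[\zeta,X_h]\equiv(\dd z)\,X_g\pmod J .
\]
By Step 1, $X_g\equiv f\zeta$ for some $f\in\cO$. Applying both sides to $z$ gives $f\in J$, so $X_g\equiv0$. This contradiction completes the proof.\qed

\end{document}
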